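\documentclass{amsart}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\PW}{PW}

\begin{document}
\title{Point masses and the Nehari problem for a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	An explicit series of exponentials gives a short proof of the theorem of Brevig and Perfekt that Nehari's theorem fails for the Paley--Wiener space of a disc.
\end{abstract}

\maketitle

\section{Introduction}
Write $\mathbb{D}$ for the open unit disc in the plane, and normalize the Fourier transform by $\widehat{f}(\xi) = \int_{\mathbb{R}^2} f(x) e^{-2\pi i x \cdot \xi}\,dx$. The functions $f$ in $L^2(\mathbb{R}^2)$ such that $\widehat{f}$ vanishes almost everywhere off $\mathbb{D}$ form the Paley--Wiener space $\PW(\mathbb{D})$. Each tempered distribution $\varphi$ generates a Hankel operator $\mathbf{H}_\varphi$ on this space, given for $\widehat{f}$ in $C_c^\infty(\mathbb{D})$ by
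\begin{equation}\label{eq:hankel}
	\widehat{\mathbf{H}_\varphi f}(\eta) = \int_{\mathbb{D}} \widehat{f}(\xi) \widehat{\varphi}(\xi+\eta)\,d\xi, \qquad \eta \in \mathbb{D}.
\end{equation}
The integral stands for the action of $\widehat{\varphi}$ on the test function $\widehat{f}(\,\cdot-\eta)$, which is supported in $\eta+\mathbb{D}$. The union of these discs is $2\mathbb{D}$, so $\mathbf{H}_\psi = \mathbf{H}_\varphi$ precisely when
\begin{equation}\label{eq:symbol}
	\widehat{\psi}\,\big|_{2\mathbb{D}} = \widehat{\varphi}\,\big|_{2\mathbb{D}}
\end{equation}
in the sense of distributions. A function $\psi$ in $L^\infty(\mathbb{R}^2)$ satisfying \eqref{eq:symbol} is called a bounded symbol of $\mathbf{H}_\varphi$. If there is one, then $\|\mathbf{H}_\varphi\| \leq \|\psi\|_\infty$ by Plancherel's theorem. The Nehari problem concerns the opposite implication.

\begin{question}
	If $\mathbf{H}_\varphi$ is bounded on $\PW(\mathbb{D})$, must it have a bounded symbol?
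\end{question}

The answer is yes when the disc is replaced by a half-line (Nehari~\cite{Nehari57}) or by an interval (Rochberg~\cite{Rochberg87}). For the disc, Brevig and Perfekt~\cite{BP23} proved that the answer is no. They use the closed graph theorem to reduce the problem to a uniform estimate, which they disprove by placing $n$ smooth bumps near the boundary of $2\mathbb{D}$ and estimating the $L^1$ norm of the resulting symbol. Bampouras~\cite{Bampouras23} extended this argument to all convex sets with infinitely many extreme points. A different proof for the disc was recently found by Bampouras and Perfekt~\cite[Sec.~7]{BP26}. They show that a Nehari theorem would imply a Hardy inequality, and refute that inequality by means of a Besicovitch set construction.

In this note we prove the theorem of Brevig and Perfekt by writing down a counterexample.

\begin{theorem}\label{thm:main}
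	Let $t_j = 3^{-j}$, $w_j = \big(4t_j,\, 2(1-5t_j^2)^{1/2}\big)$, and $w_\infty = (0,2)$. The series
	\begin{equation}\label{eq:phidef}
		\varphi(x) = \sum_{j=1}^\infty \big(e^{2\pi i w_j \cdot x} - e^{2\pi i w_\infty \cdot x}\big)
	\end{equation}
	defines a tempered distribution such that $\mathbf{H}_\varphi$ is bounded on $\PW(\mathbb{D})$ and has no bounded symbol.
\end{theorem}

We owe to \cite{BP23} the idea that pieces of $\widehat{\varphi}$ near different boundary points of $2\mathbb{D}$ act on disjoint parts of $\mathbb{D}$, while orthogonality makes the symbol large. What we add is that the pieces can be taken to be point masses. One symbol then serves for every $n$, and the lower bound follows from a single application of Plancherel's theorem. The closed graph theorem, the duality argument, and the $L^1$ estimates are no longer needed.

The method is also quantitative. For every convex polygon $\mathbb{P}$ with $n$ vertices, it gives a Hankel operator of norm $1$ on $\PW(\mathbb{P})$ whose bounded symbols all satisfy $\|\psi\|_\infty \geq \sqrt{n}$; see the remark at the end. This removes the $\varepsilon$ from the bound $c_\varepsilon n^{1/2-\varepsilon}$ stated in \cite{BP23} for regular polygons.

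Our operator is a partial isometry of infinite rank, so it does not bear on the Nehari problem for the Schatten classes $S_p$. For the disc, that problem has a positive answer when $p = 2$ by \cite{BP26}, and a negative answer when $p>4$ by \cite{Bampouras26}.

\section{Proof of Theorem~\ref{thm:main}}
We will work with tempered distributions $\varphi$ such that
\begin{equation}\label{eq:masses}
	\widehat{\varphi}\,\big|_{2\mathbb{D}} = \sum_{w \in W} \delta_w,
\end{equation}
where $\delta_w$ is the unit point mass at $w$ and $W$ is a subset of $2\mathbb{D}$ with no accumulation point in $2\mathbb{D}$. On the Fourier side, the mass at $w$ acts by reflecting the lens
\[D(w) = \mathbb{D} \cap (w-\mathbb{D})\]
through its center $w/2$. This leads to the following counterpart of \cite[Lemma~2]{BP23}.

\begin{lemma}\label{lem:upper}
	If \eqref{eq:masses} holds and the lenses $D(w)$, $w \in W$, are pairwise disjoint, then $\|\mathbf{H}_\varphi\| \leq 1$.
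\end{lemma}
\begin{proof}
	Let $\widehat{f}$ be in $C_c^\infty(\mathbb{D})$. By \eqref{eq:hankel} and \eqref{eq:masses},
	\[\widehat{\mathbf{H}_\varphi f}(\eta) = \sum_{w \in W} \widehat{f}(w-\eta), \qquad \eta \in \mathbb{D}.\]
	The term indexed by $w$ vanishes unless $\eta$ is in $D(w)$, and $\eta \mapsto w-\eta$ maps $D(w)$ onto itself. Since the lenses are disjoint,
	\[\|\mathbf{H}_\varphi f\|_2^2 = \sum_{w \in W} \int_{D(w)} |\widehat{f}(w-\eta)|^2\,d\eta = \sum_{w \in W} \int_{D(w)} |\widehat{f}(\xi)|^2\,d\xi \leq \|f\|_2^2. \qedhere\]
\end{proof}

The points in Theorem~\ref{thm:main} satisfy $|w_j|^2 = 4-4t_j^2$, so they belong to $2\mathbb{D}$. They have been chosen so that their lenses lie in disjoint vertical strips.

\begin{lemma}\label{lem:disjoint}
	The lenses $D(w_j)$, $j \geq 1$, are pairwise disjoint.
\end{lemma}
\begin{proof}
	If $\eta = (\eta_1,\eta_2)$ is in $D(w_j)$, then by the parallelogram law
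	\[|2\eta-w_j|^2 = 2|\eta|^2 + 2|w_j-\eta|^2 - |w_j|^2 < 4-|w_j|^2 = 4t_j^2.\]
	In the first coordinate this gives $|\eta_1-2t_j| < t_j$, that is, $3^{-j} < \eta_1 < 3^{-j+1}$.
\end{proof}

We turn to the lower bound for the symbols. It is a local form of the classical Bessel inequality for Bohr--Fourier coefficients: multiplication by $\psi$ produces one copy of a narrow Fourier bump at each point of $W$.

\begin{lemma}\label{lem:lower}
	If \eqref{eq:masses} holds and $W$ contains at least $n$ points, then every bounded symbol $\psi$ of $\mathbf{H}_\varphi$ satisfies $\|\psi\|_\infty \geq \sqrt{n}$.
\end{lemma}
\begin{proof}
	Fix a set $F$ of $n$ points in $W$. Take $r>0$ so small that for each $w$ in $F$, the disc $w+2r\mathbb{D}$ is contained in $2\mathbb{D}$ and meets $W$ only in $w$. Choose $g$ with $\widehat{g}$ in $C_c^\infty(r\mathbb{D})$ and $\|g\|_2 = 1$. If $w$ is in $F$ and $\eta$ is in $w+r\mathbb{D}$, then the test function $\widehat{g}(\eta-\cdot\,)$ is supported in $w+2r\mathbb{D}$, where $\widehat{\psi} = \delta_w$. Hence
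	\[\widehat{\psi g}(\eta) = (\widehat{\psi} \ast \widehat{g})(\eta) = \widehat{g}(\eta-w).\]
	The $n$ discs $w+r\mathbb{D}$ are pairwise disjoint, so Plancherel's theorem yields
	\[\|\psi\|_\infty^2 \geq \|\psi g\|_2^2 \geq \sum_{w \in F} \int_{w+r\mathbb{D}} |\widehat{g}(\eta-w)|^2\,d\eta = n. \qedhere\]
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:main}]
	Since $|w_j-w_\infty| \leq 4t_j + 10t_j^2 \leq 8t_j$, the $j$th term of \eqref{eq:phidef} is at most $16\pi t_j |x|$ in modulus. The series therefore converges in the sense of tempered distributions, and
	\[\widehat{\varphi} = \sum_{j=1}^\infty (\delta_{w_j}-\delta_{w_\infty}).\]
	The points $w_j$ are distinct and converge to $w_\infty$, which is not in $2\mathbb{D}$. Thus \eqref{eq:masses} holds with the infinite set $W = \{w_1,w_2,\ldots\}$. The operator $\mathbf{H}_\varphi$ is bounded by Lemmas~\ref{lem:upper} and~\ref{lem:disjoint}, and it has no bounded symbol by Lemma~\ref{lem:lower}.
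\end{proof}

\begin{remark}
	Lemmas~\ref{lem:upper} and~\ref{lem:lower} hold, with the same proofs, when the domain is an open convex polygon $\mathbb{P}$. If $v$ is a vertex and $w \to 2v$ within $2\mathbb{P}$, then $\mathbb{P} \cap (w-\mathbb{P})$ shrinks to $v$ (compare \cite{Bampouras23}). Indeed, any limit $\eta$ of points from these sets has both $\eta$ and $2v-\eta$ in $\overline{\mathbb{P}}$, which forces $\eta = v$. If $\mathbb{P}$ has $n$ vertices, we can therefore find a set $W$ of $n$ points in $2\mathbb{P}$ for which the sets $\mathbb{P} \cap (w-\mathbb{P})$ are pairwise disjoint. The Hankel operator generated by $\sum_{w \in W} e^{2\pi i w \cdot x}$ then has norm $1$, while each of its bounded symbols has norm at least $\sqrt{n}$.
\end{remark}

\end{document}
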